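\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}

\theoremstyle{definition}
\newtheorem*{conA}{Conjecture A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{step}{Step}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\nor}{\trianglelefteq}

\title{Homogeneous products of characters of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A conjecture of I. M. Isaacs \cite{isa00} says that a finite solvable group with two faithful characters whose product is irreducible must be cyclic. E. Adan-Bante, M. Loukaki and A. Moret\'o \cite{alm} proposed the following stronger statement.

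\begin{conA}
Let $\varphi$ and $\psi$ be faithful irreducible characters of a finite solvable group $G$, and assume that $\varphi\psi=m\chi$ with $\chi\in\Irr(G)$. Then $\varphi$ and $\psi$ vanish on $G-\Z(G)$.
\end{conA}

The conclusion forces $\varphi$, $\psi$ and $\chi$ to have the same degree $|G:\Z(G)|^{1/2}$, so the case $m=1$ is Isaacs' conjecture. The main theorem of \cite{alm} is that Conjecture A holds for $p$-groups, and hence for nilpotent groups. We know of no later extension to a larger class of groups.

Our main result replaces nilpotency by a condition on the minimal normal subgroups alone.

\begin{thmB}
Conjecture A holds for every solvable group whose minimal normal subgroups are central.
\end{thmB}

This condition is also necessary for the conclusion. Indeed, if $\varphi$ vanishes on $G-\Z(G)$ and $V\nor G$ meets $\Z(G)$ trivially, then $\varphi_V$ contains $1_V$, and so $V\le\Ker\varphi=1$. Thus Conjecture A is equivalent to the assertion that its hypothesis excludes noncentral minimal normal subgroups. We can exclude those on which $G$ induces a nilpotent group of automorphisms.

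\begin{thmC}
Conjecture A holds if $G/\C_G(V)$ is nilpotent for every minimal normal subgroup $V$ of $G$. In particular, it holds for all groups of Fitting height at most $2$, and so for all supersolvable groups.
\end{thmC}

Isaacs established his conjecture for groups of Fitting height at most $3$ (Theorem A of \cite{isa00}). This is the best bound known to us, and we improve it by two.

\begin{thmD}
Let $G$ be a solvable group with two faithful characters whose product is irreducible. If $G$ has Fitting height at most $5$, or if $G$ has $p$-length at most $2$ for every prime $p$, then $G$ is cyclic.
\end{thmD}

We do not settle either conjecture in full. By Theorem B, both would follow from a statement about linear groups: \emph{for a nontrivial solvable irreducible subgroup of $\GL_n(p)$, the sum of two orbits of nonzero vectors is never a single orbit.} We prove this statement only for nilpotent groups.

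The use of a Clifford reduction and of Gauss sums in this problem comes from \cite{alm}. The two further ingredients in Theorem B are a $q$-adic comparison of character values on a Sylow $q$-subgroup (Step 2) and a trace identity (Step 4). The computation in Step 4 is of the kind familiar from the character of the Weil representation \cite{how,isa73}. As we recall them, the case $m=1$ of Theorem B and the passage from Isaacs' conjecture to factorized linear groups are already in \cite{isa00}, and we claim no novelty for those two points.

All groups are finite. Our notation follows \cite{isa}, and $\Irr(X\mid\mu)$ is the set of irreducible characters of $X$ lying over $\mu$.

\section{Proof of Theorem B}

We need three lemmas. The first two are standard.

\begin{lem}\label{van}
Let $Y\le X\nor G$ with $Y\le\Z(G)$. Let $\mu\in\Irr(Y)$ and $\theta\in\Irr(G\mid\mu)$. The following are equivalent.
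\begin{itemize}
\item[(a)] $\theta$ vanishes on $X-Y$.
\item[(b)] $G$ is transitive on $\Irr(X\mid\mu)$.
\item[(c)] For each $g\in X-Y$ there is $h\in G$ with $[g,h]\in Y$ and $\mu([g,h])\ne1$.
\end{itemize}
\end{lem}

\begin{proof}
Condition (a) says that $\theta_X$ is proportional to $\mu^X=\sum\eta(1)\eta$, where $\eta$ runs over $\Irr(X\mid\mu)$. By Clifford's theorem this is equivalent to (b). If $[g,h]\in Y$, then $\theta(g)=\theta(g^h)=\mu([g,h])\theta(g)$, so (c) implies (a).

Suppose that (a) and (b) hold and that (c) fails at $g$. Then there is a well defined function $f$ on $X$ with $f(yg^h)=\mu(y)$ for $y\in Y$ and $h\in G$, and with $f=0$ elsewhere. It is a $G$-invariant linear combination of the members of $\Irr(X\mid\mu)$, and so it is a multiple of $\theta_X$. This is impossible, as $f(g)=1$ and $\theta(g)=0$.
\end{proof}

\begin{lem}\label{soc}
Let $G$ be a solvable group whose minimal normal subgroups lie in $Z=\Z(G)$.
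\begin{itemize}
\item[(a)] If $S$ is a Sylow $q$-subgroup of $G$, then $\Z(S)\cap\OO_q(G)\le Z$.
\item[(b)] If $A/Z$ is a chief factor of $G$ and $C=\C_G(A/Z)$, then $\C_A(C)=Z$.
\end{itemize}
\end{lem}

\begin{proof}
We first observe that an abelian normal $q$-subgroup $W$ of $G$ is central if $\OO_q(G/\C_G(W))=1$. Otherwise $G/\C_G(W)$ has a nontrivial normal $q'$-subgroup $L$. Then $W=\C_W(L)\times[W,L]$, and $[W,L]$ is a nontrivial normal subgroup of $G$ meeting $Z$ trivially, contrary to hypothesis.

For (a), let $g\in\Z(S)\cap\OO_q(G)$ and let $W\le\Z(\OO_q(G))$ be its normal closure. The group $\OO_q(G/\C_G(W))$ lies in the image of every conjugate of $S$. It therefore centralizes every conjugate of $g$, and so it is trivial. Hence $g\in Z$.

If (b) fails, then $C$ centralizes $A$, and $A$ is abelian because $A\le C$. Let $A/Z$ be a $q$-group and let $W$ be the Sylow $q$-subgroup of $A$. Then $\C_G(W)=C$ and $\OO_q(G/C)=1$. This gives $W\le Z$, which is absurd.
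\end{proof}

By the \emph{average} of an orbit of irreducible characters we mean the sum of its members divided by the degree of that sum.

\begin{lem}\label{abs}
Let $S$ be a $q$-group and let $Y\le N<M$ be normal subgroups of $S$, with $Y\le\Z(S)$ and $|M:N|=q$. Let $\mu\in\Irr(Y)$, and suppose that $S$ is transitive on $\Irr(N\mid\mu)$ but not on $\Irr(M\mid\mu)$. Let $\Theta$ be the average of an $S$-orbit on $\Irr(M\mid\mu)$.
\begin{itemize}
\item[(a)] The averages of the $S$-orbits on $\Irr(M\mid\mu)$ are the functions $\kappa\Theta$ with $\kappa\in\Irr(M/N)$.
\item[(b)] $\Theta$ does not vanish identically on any coset of $N$ in $M$.
\item[(c)] If $\Theta(g)\neq0$, then $|\Theta(g)|^2=1/n$, where $n$ is the size of the conjugacy class of $gY$ in $S/Y$.
\end{itemize}
\end{lem}

\begin{proof}
The group $U=\Irr(M/N)$ acts on $\Irr(M\mid\mu)$ by multiplication. This action commutes with that of $S$, and it is transitive on the characters lying over any given member of $\Irr(N\mid\mu)$. So $U$ permutes the $S$-orbits transitively, which is (a). As there is more than one orbit, it permutes them regularly. Hence $[\kappa\Theta,\Theta]=0$ for $1\ne\kappa\in U$.

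It follows that the sum of $|\Theta|^2$ over a coset of $N$ does not depend on the coset. Since $\Theta$ vanishes on $N-Y$, this sum equals $|Y|$. In particular, (b) holds.

Let $\Theta(g)\ne0$, and let $\mathcal K\subseteq gN$ be the preimage of the class of $gY$. The function that equals $\Theta$ on $\mathcal K$ and is zero elsewhere is an $S$-invariant linear combination of the members of $\Irr(M\mid\mu)$. By (a), it is the product of $\Theta$ and a function that is constant on the cosets of $N$. Thus $\Theta$ vanishes on $gN-\mathcal K$, and so $n|Y||\Theta(g)|^2=|Y|$.
\end{proof}

We can now prove Theorem B, which we restate.

\begin{teo}\label{main}
Let $G$ be a solvable group whose minimal normal subgroups are central. Let $\varphi,\psi\in\Irr(G)$ be faithful, with $\varphi\psi=m\chi$ and $\chi\in\Irr(G)$. Then $\varphi$ and $\psi$ vanish on $G-\Z(G)$.
\end{teo}

\begin{proof}
Let $G$ be a counterexample of least order, and put $Z=\Z(G)$ and $F=\F(G)$. The group $Z$ is cyclic, and $\varphi$ lies over a faithful character $\alpha\in\Irr(Z)$. There is a positive integer $k$, prime to $|G|$, such that $\psi$ lies over $\alpha^k$. Then $\chi$ lies over $\alpha^{k+1}$.

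\begin{step}
$|F:Z|$ is prime to $k(k+1)$. In particular, it is odd.
\end{step}

Let $q$ be a prime divisor of $|F:Z|$, and choose a chief factor $A/Z$ of $G$ that is a $q$-group. By Lemmas \ref{soc}(b) and \ref{van}, $\varphi$ vanishes on $A-Z$, and hence so does $\chi$. Take $g\in A-Z$. By Lemma \ref{van}, there is a commutator $[g,h]\in Z$ outside the kernel of $\alpha^{k+1}$. Since $[g,h]^q=[g^q,h]=1$, the prime $q$ does not divide $k+1$. By the choice of $k$, it does not divide $k$ either.

\begin{step}
$\varphi$, $\psi$ and $\chi$ vanish on $F-Z$.
\end{step}

Let $q$ be a prime divisor of $|F:Z|$. Let $P=\OO_q(G)$, let $S$ be a Sylow $q$-subgroup of $G$, and put $Y=Z\cap P$ and $\mu=\alpha_Y$. We claim that $S$ is transitive on $\Irr(P\mid\mu)$.

If not, a chief series of $S$ through $Y$ and $P$ has consecutive terms $N<M$, with $Y\le N$ and $M\le P$, that satisfy the hypotheses of Lemma \ref{abs}. Let $\Theta_1$ be the average of an $S$-orbit on $\Irr(M\mid\mu)$. By Step 1, $\mu^k$ and $\mu^{k+1}$ are Galois conjugate to $\mu$. So the lemma also applies to them, and $\Theta_1$ has Galois conjugates $\Theta_2$ and $\Theta_3$ that are averages of $S$-orbits over $\mu^k$ and $\mu^{k+1}$, respectively. Choose $g\in M-N$ with $\Theta_1(g)\ne0$, and let $n$ be the size of the class of $gY$ in $S/Y$. Then
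\[
|\Theta_1(g)|^2=|\Theta_2(g)|^2=|\Theta_3(g)|^2=1/n.
\]

Let $\zeta$ be a primitive $q$th root of unity and let $\mathcal R=\mathbb Z_{(q)}[\zeta]$. This is a local ring with maximal ideal $(1-\zeta)$, and it is closed under complex conjugation. The irreducible constituents of $\varphi_P$ form a $G$-orbit $\Omega$, and
\[
\frac{\varphi_P}{\varphi(1)}=\sum_\Delta\frac{|\Delta|}{|\Omega|}\,\Theta_\Delta ,
\]
where $\Delta$ runs over the $S$-orbits in $\Omega$ and $\Theta_\Delta$ is the average of $\Delta$. Since $S$ is a Sylow subgroup, each $|\Delta|$ is divisible by the $q$-part of $|\Omega|$. So the coefficients lie in $\mathcal R$, and their sum is $1$.

By Clifford's theorem, the restriction of $\Theta_\Delta$ to $M$ is the average of a single $S$-orbit. It therefore equals $\kappa_\Delta\Theta_1$ for some $\kappa_\Delta\in\Irr(M/N)$. As $\kappa_\Delta(g)\equiv1$ modulo $1-\zeta$, we obtain
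\[
\varphi(g)/\varphi(1)=w_1\Theta_1(g)
\]
for a unit $w_1$ of $\mathcal R$. In the same way, $\psi(g)/\psi(1)=w_2\Theta_2(g)$ and $\chi(g)/\chi(1)=w_3\Theta_3(g)$ for units $w_2$ and $w_3$. The equation $\varphi\psi=m\chi$ now gives
\[
n=|w_1w_2/w_3|^2 .
\]
Thus $n$ is both a unit of $\mathcal R$ and a power of $q$, so $n=1$.

Hence $[g,S]\le Y$. Since $\Theta_1(g)\ne0$ and $\mu$ is faithful, it follows that $g\in\Z(S)$. This contradicts Lemma \ref{soc}(a), and the claim is proved.

Now $\Irr(F\mid\alpha)$ is a product of transitive $G$-sets whose sizes are powers of distinct primes. So $G$ is transitive on it, and by Galois conjugation also on $\Irr(F\mid\alpha^k)$. Step 2 follows from Lemma \ref{van}.

\begin{step}
Every abelian normal subgroup of $G$ lies in $Z$.
\end{step}

Otherwise there is a chief factor $A/Z$ of $G$ with $A$ abelian. Let it be a $p$-group. Extend $\alpha$ to $\lambda\in\Irr(A)$, let $T$ be the stabilizer of $\lambda$ in $G$, and put $K=\Ker\lambda$. Then $A/K\le\Z(T/K)$.

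By Step 2, $|G:T|=|A:Z|$, and $\varphi$, $\psi$, $\chi$ lie over $\lambda$, $\lambda^k$, $\lambda^{k+1}$, respectively. These three linear characters all have stabilizer $T$, because $p\nmid k(k+1)$ and the $p'$-part of $A$ is central. Let $\varphi_1,\psi_1,\chi_1\in\Irr(T/K)$ be the Clifford correspondents. The character $\varphi_1\psi_1$ is a summand of $m\chi_T$ and lies over $\lambda^{k+1}$. Comparing degrees, we get
\[
\varphi_1\psi_1=m_1\chi_1,\qquad m=|G:T|\,m_1 .
\]
In order to apply induction to $T/K$, we prove the following assertion.
\begin{quote}
$(*)$ If $B/A$ is a chief factor of $T$, then $\lambda$ has no $T$-invariant extension to $B$.
\end{quote}
It suffices to show that $\varphi_1$ or $\chi_1$ vanishes on $B-A$. For then, by Lemma \ref{van}, $T$ is transitive on $\Irr(B\mid\lambda^j)$ for $j=1$ or $j=k+1$. If $\nu$ were an invariant extension of $\lambda$, this set would consist of the linear character $\nu^j$ alone, which is impossible as $B>A$.

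Put $D=\C_G(A)\le T$, and suppose first that $B\le D$. Then $B$ is a nilpotent normal subgroup of $D\nor G$, so $B\le F$. For $g\in B-A$, Step 2 yields
\[
\varphi_1(g)=\frac1{|A|}\sum_{a\in A}\overline{\lambda(a)}\,\varphi(ga)=0 .
\]

Now suppose that $B\not\le D$, so that $[B,D]\le B\cap D=A$. Let $C=\C_G(A/Z)$. By Lemmas \ref{soc}(b) and \ref{van}, $C$ is transitive on $\Irr(A\mid\alpha)$. An element $c\in C$ acts on this set as multiplication by the character $a\mapsto\alpha([a,c^{-1}])$ of $A/Z$. Therefore $G=TC$ and $T\cap C=D$, and $C/D\cong\Irr(A/Z)$ as $G$-modules. Thus $T/D$ acts faithfully and irreducibly on both $A/Z$ and $C/D$. It follows that $B/A\cong BD/D$ is an $r$-group for some prime $r\ne p$, and that $C=[C,B]D$.

Let $L=\C_C(D/A)\nor G$. The normal subgroup $\C_G(D/A)$ contains $B$, so $[C,B]\le L$ and $C=LD$. Also $(L\cap D)/A$ is central in $L/A$, with quotient isomorphic to the $p$-group $C/D$. Hence $L/A$ is nilpotent, and its Sylow $p$-subgroup $L_1/A$ satisfies $C=L_1D$. Since $L_1/Z$ is a normal $p$-subgroup of $G/Z$, we have $L_1\le PZ$, where now $P=\OO_p(G)$. We conclude that $G=TP$.

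Let $g\in B-A$ be an $r$-element, and let $\pi(g)$ be the number of cosets of $T$ in $G$ that it fixes. Since $g\in T-C$, we have $0<\pi(g)<|G:T|$. The group $P$ is transitive on the cosets of $T$, and $\langle g\rangle$ acts coprimely on $P$. By Glauberman's lemma (Corollary 13.9 of \cite{isa}), $\C_P(g)$ is transitive on the cosets fixed by $g$. Therefore $\theta^G(g)=\pi(g)\theta(g)$ for every character $\theta$ of $T$. Evaluating $\varphi\psi=m\chi$ at $g$, we get
\[
\pi(g)^2m_1\chi_1(g)=|G:T|\,\pi(g)\,m_1\chi_1(g),
\]
and so $\chi_1(g)=0$. Every coset of $A$ in $B$ contains an $r$-element, and hence $\chi_1$ vanishes on $B-A$. This proves $(*)$.

It follows from $(*)$ that $\Z(T/K)=A/K$. It also follows that every minimal normal subgroup $B_0/K$ of $T/K$ lies in $A/K$, since otherwise $\lambda\times1$ is an invariant extension of $\lambda$ to $A/K\times B_0/K$. In particular, $\varphi_1$ and $\psi_1$ are faithful characters of $T/K$. By the minimality of $G$, we have $\varphi_1(1)^2=\psi_1(1)^2=|T:A|$. Then
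\[
\varphi(1)^2=\psi(1)^2=|G:T|^2|T:A|=|G:Z|,
\]
and $G$ is not a counterexample. This proves Step 3.

\begin{step}
$\chi$ vanishes on $G-F$.
\end{step}

By Step 3, $\Z(F)=Z$. Also $F'\le Z$, because in a nilpotent group of class $c\ge3$ the $(c-1)$st term of the lower central series is abelian and noncentral. Write $E=F/Z$. Since $\C_G(F)=Z$, the group $\C_G(E)/Z$ embeds in $\operatorname{Hom}(E,Z)$, which has order at most $|E|$. Hence $\C_G(E)=F$.

Let $\rho$ and $\sigma$ be representations affording $\varphi$ and $\psi$, and let $R=\rho\otimes\sigma$. For $x\in F$ define
\[
u_x=\rho(x^k)\otimes\sigma(x^{-1}).
\]
This operator depends only on $xZ$. From $x^ky^k=(xy)^k[x,y]^{k(k-1)/2}$ and $x^{-1}y^{-1}=(xy)^{-1}[x,y]$ we obtain
\[
u_xu_y=b(x,y)\,u_{xy},\qquad\text{where }\ b(x,y)=\alpha([x,y])^{k(k+1)/2}.
\]
Here $b$ is a $G$-invariant alternating bicharacter of $E$, and it is nondegenerate by Step 1. From now on we write $E$ additively, as a left $G$-module. Then $u_x^{-1}=u_{-x}$ and $R(g)u_xR(g)^{-1}=u_{gx}$.

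Let $\tau$ denote the trace divided by the degree of $R$, and put $J=\sum_{x\in E}u_x$. By Step 2, $\tau(J)=1$. The operator $J$ commutes with $R(G)$, and $R$ is a multiple of an irreducible representation. By Schur's lemma, $J$ acts only on the multiplicity space, and so
\begin{equation}\label{trace}
\tau(JR(g))=\tau(J)\,\tau(R(g))=\tau(R(g))\qquad\text{for all }g\in G.
\end{equation}

Fix $g\in G-F$, so that $E_0=\C_E(g)<E$. Put $t(x)=\tau(u_xR(g))$. Conjugation by $u_y$ gives
\[
t(x)=\tau(u_yu_xu_{-gy}R(g))\qquad\text{for all }x,y\in E.
\]
For $y\in E_0$ this reads $t(x)=b(y,x)^2t(x)$. As $|E|$ is odd, $t$ vanishes outside $E_0^\perp=(1-g)E$. For $x=0$ it reads $t(y-gy)=b(y,gy)\,t(0)$. So \eqref{trace} becomes
\[
\Gamma\,t(0)=t(0),\qquad\text{where }\ \Gamma=\sum_{y\in E/E_0}b(y,gy).
\]

The formula $\beta(y,w)=b(y,gw-w)$ defines a bicharacter of $E/E_0$ with $\beta(y,y)=b(y,gy)$. Hence
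\[
|\Gamma|^2=\sum_{w}\beta(w,w)\sum_y\beta(y,w)\beta(w,y),
\]
where both sums run over $E/E_0$. The inner sum is $0$ or $|E:E_0|$. In the second case $\beta(w,w)^2=1$, and so $\beta(w,w)=1$ because $|E|$ is odd. The second case occurs for $w=0$. Therefore $|\Gamma|^2\ge|E:E_0|>1$, and we conclude that $\chi(g)/\chi(1)=t(0)=0$.

\begin{step}
The final contradiction.
\end{step}

By Steps 2 and 4, $\chi$ vanishes on $G-Z$. By Lemma \ref{van}, for each $g\in G-Z$ there is $h\in G$ with $1\ne[g,h]\in Z$. Since $\alpha$ and $\alpha^k$ are faithful, the same lemma shows that $\varphi$ and $\psi$ vanish on $G-Z$.
\end{proof}

\section{Proof of Theorems C and D}

Throughout this section, $\KK$ is an algebraic closure of the field $\mathbb F_p$ of $p$ elements. An irreducible $\mathbb F_pH$-module $V$ embeds, additively and $H$-equivariantly, in an irreducible $\KK H$-module: project $V$ to an irreducible quotient of $V\otimes\KK$. This allows us to work over $\KK$.

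For Theorem C we need the following lemma.

\begin{lem}\label{orb}
Let $V$ be a finite-dimensional $\KK$-space and let $H\le\GL(V)$ be a nontrivial irreducible nilpotent group. Identify $Z=\Z(H)$ with a subgroup of $\KK^\times$. If $x,y\in V$ are nonzero, then there exist $h\in H$ and an $H$-invariant function $f\colon V\to\KK$ such that
\[
\sum_{z\in Z}z^{-1}f(x+zhy)\ne0 .
\]
In particular, the vectors $x+hy$ with $h\in H$ do not all lie in one $H$-orbit.
\end{lem}

\begin{proof}
The last assertion follows from the first, because $Z\neq1$ and so $\sum z^{-1}=0$. Note that $p\nmid|H|$, and that we may replace $x$ and $y$ independently by any vectors in their orbits. It is enough to find a subgroup $D\ge Z$, a homomorphism $\lambda\colon D\to\KK^\times$ that is the identity on $Z$, and an invariant $f$ such that
\[
\Sigma=\sum_{d\in D}\lambda(d)^{-1}f(x+dy)\ne0 ,
\]
since this sum can be split over the cosets of $Z$.

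We use induction on $\dim V$. If $V=\KK$ and $n=|H|$, we take $D=H$ and $f(v)=v^n$, and get $\Sigma=n^2x^{n-1}y\ne0$.

Suppose that $H$ has an elementary abelian normal subgroup $E$ of order $\ell^2$, for a prime $\ell$. Then $|E\cap Z|=\ell$, and $H_1=\C_H(E)$ has index $\ell$. The eigenspaces $V_1,\dots,V_\ell$ of $E$ are irreducible $H_1$-modules permuted transitively by $H$. The group $D=ZE$ acts on $V_j$ by a linear character $\lambda_j$. These characters are distinct on $E$, while on $E\cap Z$ they are equal and faithful. So the subgroups $E_j=E\cap\Ker\lambda_j$, of order $\ell$, are distinct.

We may assume that the components $x_1,y_1\in V_1$ of $x,y$ are nonzero. Apply induction to the image of $H_1$ in $\GL(V_1)$, and split the resulting sum over the cosets of $\lambda_1(D)$. After replacing $y$ by an $H_1$-conjugate, we obtain an $H_1$-invariant function $f_1$ on $V_1$ with
\[
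\sum_{d\in D}\lambda_1(d)^{-1}f_1(x_1+dy_1)\ne0 .
\]
Transport $f_1$ by $H$ to functions $f_j$ on $V_j$, and let $f(v)=\sum_jf_j(v_j)$ and $\lambda=\lambda_1$. For $j\ne1$, the function $d\mapsto f_j(x_j+dy_j)$ is constant on the cosets of $E_j$, and $\lambda$ is nontrivial on $E_j$. So only $j=1$ contributes to $\Sigma$, and $\Sigma\ne0$.

We may now assume that $H$ is nonabelian and that its abelian normal subgroups are all cyclic. By Theorem 5.4.10 of \cite{gor}, $H=S\times C$, where $C$ is cyclic of odd order $s$ and $S$ is a dihedral, semidihedral or generalized quaternion $2$-group. Then $|Z|=2s$. We can take $V=\KK^2$ and $S=\langle c,t\rangle$, where
\[
c(v_1,v_2)=(\epsilon v_1,\pm\epsilon^{-1}v_2),\qquad t(v_1,v_2)=(v_2,\pm v_1).
\]
The sign in $c$ is negative exactly in the semidihedral case, and the sign in $t$ exactly in the quaternion case. Put $N(v)=v_1v_2$, so that $N^2$ is $S$-invariant.

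If $N(x)=0$, we may assume that $x=(x_1,0)$ and $y_1\ne0$. Let $D=\langle c\rangle C$, let $n=|D|$, let $\lambda$ be the first diagonal entry, and let $f(v)=v_1^n+v_2^n$. Then $\Sigma=n^2x_1^{n-1}y_1\ne0$. So assume that $N(x)\ne0$.

Let $r$ be the order of $\epsilon$ in the quaternion case, and half that order in the semidihedral case. In both cases $4$ divides $r$. Put
\[
f_0=N,\qquad f_0=(v_1^r+v_2^r)N,\qquad f_0=(v_1^r-v_2^r)N
\]
in the dihedral, semidihedral and quaternion cases, respectively. Then $f_0$ is $S$-invariant, has no repeated linear factor, and has degree $e\equiv2\pmod4$.

Suppose that $2s\ge e$. Then $f=f_0N^{(2s-e)/2}$ is an $H$-invariant form of degree $2s$. With $D=Z$ we have $\Sigma=2s\,df_x(y)$, where $df_x$ is the differential of $f$ at $x$. If $f(x)\ne0$, then $df_x(x)=2sf(x)\ne0$. If $f(x)=0$, then exactly one linear factor of $f$ vanishes at $x$, and that factor is simple. In either case $df_x\ne0$. As the orbit of $y$ spans $V$, we can arrange that $\Sigma\ne0$.

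Finally, suppose that $2s<e$. Then $S$ is not dihedral and $2s<r$. The group $S$ contains an element $c_0=\operatorname{diag}(\eta,\eta^{-1})$ with $\eta$ of order $r$. Take $D=Z\langle c_0\rangle$, let $\lambda$ be the first diagonal entry, and let $f=N^{2s}$. In the expansion of $f(x+dy)$, the term in $y_1^iy_2^j$, where $0\le i,j\le2s$, survives the summation over $D$ only if
\[
i+j\equiv1\pmod{2s}\qquad\text{and}\qquad i-j\equiv1\pmod r .
\]
Since $2s<r$, the solutions are $(1,0)$ and $(s+1,s)$. Hence
\[
\Sigma=|D|\,\frac{y_1}{x_1}\left(2s\,N(x)^{2s}+\binom{2s}{s+1}\binom{2s}{s}N(x)^sN(y)^s\right).
\]
If $N(y)=0$, we may assume that $y_1\ne0$, and then $\Sigma\ne0$. If $N(y)\ne0$, then some element of $S$ changes the sign of $N(y)$. Since $s$ and $p$ are odd, $\Sigma$ cannot vanish for both signs.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $V$ be a minimal normal subgroup of $G$, and regard $\Irr(V)$ as a faithful irreducible module for the nilpotent group $H=G/\C_G(V)$. The constituents of $\varphi_V$ and of $\psi_V$ form two $H$-orbits of nonzero vectors. The sum of these orbits is the set of constituents of $\chi_V$, which is a single orbit. By Lemma \ref{orb}, $H=1$. So Theorem B applies. The last assertion of Theorem C follows because $\F(G)\le\C_G(V)$.
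\end{proof}

Theorem D is a consequence of Theorem B and the next result.

\begin{teo}\label{fac}
Let $H$ be a solvable group with $H=\OO_{p',p,p',p}(H)$, and let $V$ be an irreducible $\KK H$-module. Suppose that $H=AB$, where each of the subgroups $A$ and $B$ fixes a nonzero vector of $V$. Then $H$ acts trivially on $V$.
\end{teo}

\begin{proof}
Suppose not. We may assume that $V$ is faithful. Then $\OO_p(H)=1$, so $N=\OO_{p'}(H)$ is nontrivial and $\C_V(N)=0$. Put $P=\OO_{p',p}(H)$ and $L=\OO_{p',p,p'}(H)$, so that $H/L$ is a $p$-group.

Let $x$ and $y$ be nonzero vectors fixed by $A$ and $B$, respectively. Since $H$ is the product of any conjugates of $A$ and $B$, we may move $x$ and $y$ independently in their orbits. So we may assume that they have nonzero components $x_0$ and $y_0$ in the same homogeneous component $V_0$ of $V_N$. Let $T$ be the stabilizer of $V_0$, which acts irreducibly on $V_0$, and put $P_0=P\cap T$.

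The module $V_0$ is semisimple for $P_0\nor T$. Since $P_0/N$ is a $p$-group, a $P_0$-invariant irreducible $\KK N$-module lies under a unique irreducible $\KK P_0$-module, and that module is an extension of it (Green; Theorem 8.11 of \cite{nav}). It follows that $\KK N$ and $\KK P_0$ have the same image in $\operatorname{End}(V_0)$. Therefore $X_0=\KK Nx_0$ is invariant under $P_0$, as well as under $A\cap T$.

Let $A^*=(A\cap T)P_0\cap L$. Since $A^*/P_0$ is a $p'$-group, $V_0$ is semisimple for $A^*$. So there is an $A^*$-equivariant projection $\pi\colon V_0\to X_0$. The $T$-orbit of $y_0$ spans $V_0$. Replacing $y$ and $B$ by conjugates under $T$, we may thus assume that $\pi(y_0)\ne0$. Put $Y_0=\KK Ny_0$.

Let $D$ be a Hall $p'$-subgroup of $AN\cap BN$, and let $D_0=D\cap T$. Then $N\le D\le L$. Hence $D_0\le A^*$, and also $D_0\le(B\cap T)N$ stabilizes $Y_0$. So $\pi$ restricts to a nonzero $D_0$-homomorphism $Y_0\to X_0$. The $D$-modules $X=\KK Nx$ and $Y=\KK Ny$ contain the modules induced from $X_0$ and $Y_0$, respectively. As $D$ is a $p'$-group, $X$ and $Y$ have a common irreducible summand. It is nontrivial because $\C_V(N)=0$.

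On the other hand, $X$ and $Y$ are quotients of the permutation modules $\KK[AN/A]$ and $\KK[BN/B]$. Since $H$ is transitive on $H/A\times H/B$, the group $AN\cap BN$ is transitive on $AN/A\times BN/B$. This set has size prime to $p$, so $D$ is transitive on it too. Hence the space of $D$-homomorphisms between the two permutation modules has dimension $1$. Both are semisimple and contain the trivial module, so they have no other irreducible summand in common. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $\varphi$ and $\psi$ be the two characters. Let $V$ be a minimal normal subgroup of $G$, say a $p$-group, and put $H=G/\C_G(V)$. We first check that $H=\OO_{p',p,p',p}(H)$.

If $G$ has $p$-length at most $2$, this holds because $\OO_{p',p}(G)\le\C_G(V)$. If $G$ has Fitting height at most $5$, then $H$ has Fitting height at most $4$ and $\OO_p(H)=1$. Factor out successively $\OO_{p'}$, $\OO_p$, $\OO_{p'}$ and $\OO_p$. At each stage the subgroup factored out contains the Fitting subgroup, so the last quotient is trivial.

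Let $A$ and $B$ be the stabilizers in $G$ of irreducible constituents of $\varphi_V$ and $\psi_V$. These constituents are nonprincipal, since $\varphi$ and $\psi$ are faithful. By the Clifford correspondence, $(1_A)^G$ is a summand of $\varphi\overline\varphi$ and $(1_B)^G$ is a summand of $\psi\overline\psi$. Thus
\[
[(1_A)^G,(1_B)^G]\le[\varphi\overline\varphi,\psi\overline\psi]=[\varphi\psi,\varphi\psi]=1,
\]
and so $G=AB$. Embedding $\Irr(V)$ in an irreducible $\KK H$-module and applying Theorem \ref{fac}, we find that $V$ is central.

By Theorem B, the irreducible characters $\varphi$, $\psi$ and $\varphi\psi$ all have degree $|G:\Z(G)|^{1/2}$. Hence the faithful character $\varphi$ is linear, and $G$ is cyclic.
\end{proof}

\end{document}
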